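\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\xr}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A trace formula for truncated Witt vector cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

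\begin{abstract}
We express the zeta function of an arbitrary variety over a finite field, modulo $p^n$ and up to a power series in $pt$, as a determinant on its Witt vector cohomology of length $n$. This removes the freeness hypothesis from Chatzistamatiou's congruence for the number of rational points. We allow coefficients, prove that the modulus is optimal, and show that the cohomology complex cannot be replaced by its cohomology groups.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $k$ with $q=p^a$ elements and write $k_r$ for its extension of degree $r$. Let $X$ be a proper $k$-scheme, possibly singular, and let $F$ be the absolute Frobenius. By Katz \cite{Katz}, the alternating trace of $F^a$ on $H^*(X,\OO_X)$ is $\#X(k)$ modulo $p$. By Berthelot, Bloch and Esnault \cite{BBE}, who extended work of Bloch and Illusie to singular schemes, the alternating trace on $H^*(X,W\OO_X)\otimes\Q$ is $\#X(k)$ modulo $q$. Chatzistamatiou \cite[Theorem~1]{Ch} found the intermediate congruence
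\begin{equation}\label{eq-source}
\sum_{i}(-1)^i\Tr(F^a\mid H^i(X,W_n\OO_X))\equiv \#X(k) \mod p^{\min\{a,n\}},
\end{equation}
provided that every $H^i(X,W_n\OO_X)$ is free over $W_n(k)$. For $n\geq2$ this condition forces $F$ to be bijective on the cohomology, so it already excludes supersingular elliptic curves. For general $X$ he uses the Frobenius stable part, and obtains $\#X(k_r)$ modulo $p^n$ only for large $r$ \cite[Corollary~3.7.1]{Ch}.

Our aim is a formula without any hypothesis. The complex $R\Gamma(X,W_n\OO_X)$ need not be perfect over $W_n(k)$, so the usual trace is not available. However, it is always perfect over the commutative ring
$$
E=\Z[F,V]/(FV-p,\,V^n).
$$
To every perfect complex $C$ of $E$-modules with finite cohomology we attach an element $\Delta(C)$, which plays the role of $\det(1-tF\mid C)$, in the group
$$
G=(1+t\Lambda[[t]])/(1+pt\Lambda[pt]),\qquad \Lambda=\Z/p^n.
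$$
Its logarithmic derivative gives traces $\Tr_k(F^{ar}\mid C)$ (Definition \ref{def-trace}). Under the freeness hypothesis, $\Tr_k(F^a\mid R\Gamma(X,W_n\OO_X))$ is the left hand side of \eqref{eq-source}.

\begin{introthm}[cf. Corollary \ref{cor-congruence}]\label{intro-1}
Let $X$ be a proper $k$-scheme. For all $n,r\geq1$,
$$
\Tr_k(F^{ar}\mid R\Gamma(X,W_n\OO_X))\equiv\#X(k_r)\mod p^{\min\{ar,\;n+v_p(r)\}}.
$$
If $X$ is only separated and of finite type, the same holds for $R\Gamma(Y,W_n(I))$, where $Y$ is any compactification of $X$ and $I$ is any ideal with zero set $Y\setminus X$.
\end{introthm}

We deduce this from a formula for $L$-functions. The coefficients, which we call \emph{Dieudonn\'e sheaves}, are $W_n\OO_Y$-modules with operators $F$ and $V$ (Definition \ref{def-sheaf}).

\begin{introthm}[cf. Theorem \ref{thm-main}]\label{intro-2}
For every Dieudonn\'e sheaf $M$ on a proper $\F_p$-scheme $Y$ we have
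$$
L(Y,M)=\Delta(R\Gamma(Y,M))^{-1}\quad\text{in $G$.}
$$
\end{introthm}

This covers the $L$-function of any lisse sheaf of free $\Z/p^n$-modules on any separated scheme of finite type (Corollary \ref{cor-lisse}). For $n=1$ it is the formula of Deligne \cite{De} and Fulton \cite{Fu}. For $n\geq 2$ the trace formula in \'etale cohomology fails in general. Emerton and Kisin \cite{EK} proved that the $L$-function differs from the \'etale cohomological expression by a polynomial factor congruent to $1$ modulo $p$. Takata \cite{Ta} proved a formula for correspondences twisted by a large power of Frobenius, under freeness and lifting assumptions. In Theorem \ref{intro-2} the undetermined factor lies in the finite group $1+pt\Lambda[pt]$.

One may ask for a better modulus in Theorem \ref{intro-1}, or for a formula which, like \eqref{eq-source}, involves only the cohomology groups. Such a formula exists if the maps $H^i(X,W_n\OO_X)\to H^i(X,\OO_X)$ are surjective (Corollary \ref{cor-groups}). In general neither improvement is possible.

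\begin{introthm}[cf. Propositions \ref{prop-modulus}, \ref{prop-groups} and Example \ref{ex-smooth}]\label{intro-3}
Let $k$, $n$ and $r$ be arbitrary.
\begin{itemize}
\item[(i)] There are projective $k$-schemes $X,X'$ whose complexes $R\Gamma(-,W_n\OO)$ are isomorphic over the Dieudonn\'e ring of $k$, and for which $\#X(k_r)-\#X'(k_r)$ has valuation exactly $\min\{ar,n+v_p(r)\}$.
\item[(ii)] There are reduced projective surfaces $X,X'$ over $k$ such that
$$
H^i(X,W_m\OO_X)\cong H^i(X',W_m\OO_{X'})
$$
as Dieudonn\'e modules for all $i$ and all $m\leq n$, while $\#X'(k)-\#X(k)\equiv p \bmod q$. If $n=2$ and $a\geq2$, they can be chosen smooth.
\end{itemize}
\end{introthm}

Thus for $a\geq2$ the groups of bounded length do not even determine $\#X(k)$ modulo $p^2$.

Unlike the proof of \eqref{eq-source} in \cite{Ch}, our proof of Theorem \ref{intro-2} uses neither rigid cohomology nor the comparison theorem of \cite{BBE}. The invariant $\Delta$ comes from the divisor of a perfect torsion complex in the sense of Knudsen and Mumford \cite{KM}, and we compute it from structure equations as in Cartier's theory of formal groups \cite{Ha}. On affine space the theorem becomes a form of Dwork's trace computation \cite{Dw}. We reduce to that case by induction on the dimension. The use of high powers of a boundary ideal in this reduction is modelled on \cite[\S2]{BBE} and \cite[\S1.3]{Ch}.

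\section{Determinants over the truncated Dieudonn\'e ring}

\subsection{}
We fix $n\geq1$ and keep the notation $\Lambda,E,G$. We write $\sigma$ for the Frobenius of $W(k)$, and $E(k)$ for the quotient of the Dieudonn\'e ring $W(k)[F,V]$ by $V^n$. Thus $E=E(\F_p)$, and every $E(k)$-module is an $E$-module.

The \emph{reduction} of an $E$-module, or of a sheaf of $E$-modules, is $\bar M=M/VM$. Since $V$ is nilpotent, a map is surjective as soon as its reduction is.

\begin{definition}
We call $M$ \emph{$V$-flat} if the kernel of $V^{n-1}$ on $M$ is $VM$.
\end{definition}

In this case $V^i:\bar M\to V^iM/V^{i+1}M$ is bijective for $0\leq i<n$, so $\ker V=V^{n-1}M\cong\bar M$. Hence $M$ is $V$-flat if and only if the periodic complex
\begin{equation}\label{eq-periodic}
\cdots\xr{V}M\xr{V^{n-1}}M\xr{V}M\xr{V^{n-1}}\cdots
\end{equation}
is exact. A submodule $M'$ of a $V$-flat module $M$ is $V$-flat if and only if $M'\cap VM=VM'$. The ring $E$ is $V$-flat, because $\Z[F,V]/(FV-p)$ is a domain, and $\bar E=\F_p[F]$.

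\begin{lemma}\label{lem-flat}
Let $C$ be a bounded complex of $V$-flat modules.
\begin{itemize}
\item[(i)] If two terms of a short exact sequence are $V$-flat, then so is the third, and the reductions form a short exact sequence.
\item[(ii)] If $H^i(\bar C)$ is zero, or finite, then so is $H^i(C)$.
\item[(iii)] If $H^i(C)\to H^i(\bar C)$ is surjective for all $i$, then $H^i(C)$ is $V$-flat with reduction $H^i(\bar C)$.
\item[(iv)] If $H^*(\bar C)$ is finite, then $C$ is a perfect complex of $E$-modules.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply the long exact cohomology sequence to the complexes \eqref{eq-periodic}. On $V$-flat modules the reduction is both the cokernel and the kernel of $V$, so it is exact. For (ii), use the filtration $V^jC$, whose graded pieces are copies of $\bar C$.

For (iii): Put $C_m=C/V^mC$. By hypothesis the sequences
$$
0\to H^i(C_{m-1})\xr{V}H^i(C_m)\to H^i(\bar C)\to0\qquad(1\leq m\leq n)
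$$
are exact. By induction on $m$, the map $H^i(C)\to H^i(C_m)$ is surjective. Therefore $H^i(C)\to H^i(\bar C)$ has kernel $VH^i(C)$. The endomorphism $V^{n-1}$ of $H^i(C)$ is this map followed by an injection, so it has the same kernel.

For (iv): The periodic free resolution of $\bar E$ shows that $\bar E\otimes^{\mathbb L}_EM=\bar M$ for $V$-flat $M$. The ring $\bar E$ is a principal ideal domain, and every $E$-module is a successive extension of $\bar E$-modules. So $V$-flat modules have Tor-dimension at most $1$. Thus $C$ has finite Tor-dimension and, by (ii), finite cohomology. As $E$ is noetherian, $C$ is perfect.
\end{proof}

\subsection{}
The group $E$ is generated by the $F^i$ ($i\geq0$), which are killed by $p^n$, and the $V^j$ ($0<j<n$), which are killed by $p^{n-j}$. It follows that $F\mapsto t^{-1}$, $V\mapsto pt$ identifies $E$ with the subring $\Lambda[t^{-1},pt]$ of $\Lambda((t))$. Put $U=1+pt\Lambda[pt]$. This is a finite group, and $G=(1+t\Lambda[[t]])/U$ is profinite.

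\begin{lemma}\label{lem-units}
We have
$$
\Lambda((t))^\times=t^{\Z}\times\Lambda[t^{-1}]^\times\times(1+t\Lambda[[t]]),\qquad E^\times=\Lambda[t^{-1}]^\times\times U.
$$
In particular $\Lambda((t))^\times/t^\Z E^\times=G$.
\end{lemma}

\begin{proof}
This is a form of Weierstrass preparation. Let $(R,J,R^+)$ be either $(\Lambda((t)),(p),t\Lambda[[t]])$ or $(E,(V),pt\Lambda[pt])$. The ideal $J$ is nilpotent, and each $J^m$ is compatible with the decomposition $R=\Lambda[t^{-1}]\oplus R^+$. An element $1+x+y$ with $x\in J^m\cap\Lambda[t^{-1}]$ and $y\in J^m\cap R^+$ is congruent to $(1+x)(1+y)$ modulo $J^{2m}$. By iteration, $1+J\subset\Lambda[t^{-1}]^\times(1+R^+)$. Since $R/J$ is $\F_p((t))$ or $\F_p[t^{-1}]$, the factorizations exist. They are unique: the power of $t$ is determined modulo $p$, and $\Lambda[t^{-1}]\cap(1+t\Lambda[[t]])=\{1\}$.
\end{proof}

Let $C$ be a perfect complex of $E$-modules with finite cohomology. Finitely generated projective modules are free over $\bar E$, hence over $E$. So $C$ is represented by a bounded complex $P$ of finite free modules. Its cohomology is killed by a monic polynomial in $F$, which is a unit in $\Lambda((t))$. Therefore $P\otimes_E\Lambda((t))$ has a contraction $s$. After choosing bases of $P$ we obtain the \emph{torsion}
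$$
\det\bigl(d+s:P^{\rm odd}\otimes_E\Lambda((t))\to P^{\rm even}\otimes_E\Lambda((t))\bigr)\in\Lambda((t))^\times.
$$
We recall its standard properties (cf. \cite{KM}). Modulo $E^\times$ it is independent of $s$ and of the bases, it is trivial if $P$ is acyclic, and it is multiplicative in short exact sequences of such complexes. Applying this to mapping cones, we see that it depends only on the isomorphism class of $C$ in the derived category, and is multiplicative in distinguished triangles.

\begin{definition}
We denote by $\Delta(C)\in G$ the image of the torsion under the identification of Lemma \ref{lem-units}.
\end{definition}

\subsection{}
Let $M$ be a $V$-flat module of finite cardinality. Choose a finite free $\Z_p$-module $H$ and a linear map $\iota:H\to M$ inducing an isomorphism $H/pH\cong\bar M$. Then $M=\sum_jV^j\iota(H)$, so there are endomorphisms $\theta_1,\dots,\theta_n$ of $H$ satisfying the \emph{structure equation}
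\begin{equation}\label{eq-structure}
F\iota=\sum_{j=1}^nV^{j-1}\iota\,\theta_j.
\end{equation}

\begin{proposition}\label{prop-explicit}
For any such choice, $\Delta(M)$ is represented by
$$
P_H(t)=\det\Bigl(1-\sum_{j=1}^np^{j-1}t^j\theta_j\Bigm| H\Bigr).
$$
\end{proposition}

\begin{proof}
The sequence
$$
0\to E\otimes H\xr{F-\sum V^{j-1}\theta_j}E\otimes H\to M\to0
$$
is a complex of $V$-flat modules. Its reduction is the usual resolution of the $\F_p[F]$-module $\bar M$, so it is exact by Lemma \ref{lem-flat}(ii). The determinant of the first map is $P_H(t)$ times a power of $t$.
\end{proof}

For a nonempty word $w=(j_1,\dots,j_m)$ in $\{1,\dots,n\}$ we write $m(w)=m$, $\ell(w)=j_1+\dots+j_m$ and $\theta_w=\theta_{j_1}\cdots\theta_{j_m}$. In $\Q_p[[t]]$ we have
\begin{equation}\label{eq-log}
-\log P_H(t)=\sum_w\frac{p^{\ell(w)-m(w)}}{m(w)}\Tr(\theta_w\mid H)\,t^{\ell(w)}.
\end{equation}

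\begin{corollary}\label{cor-explicit}
Let $M$ be a $V$-flat module of finite cardinality.
\begin{itemize}
\item[(i)] If $FM=0$, then $\Delta(M)=1$.
\item[(ii)] If $M$ is an $E(k)$-module, then $\Delta(M)$ is represented by a polynomial in $t^a$.
\item[(iii)] If in addition $M$ is free over $W_n(k)$, and either $n=1$ or $F$ is bijective, then $\Delta(M)$ is represented by $\det_{W_n(k)}(1-t^aF^a\mid M)$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), take all $\theta_j=0$.

For (ii): We can take for $H$ a free $W(k)$-module, with $\iota$ linear and $\theta_j$ $\sigma^j$-linear. By \eqref{eq-log} it suffices to show that a $\sigma^\ell$-linear map has $\Z_p$-trace zero if $a\nmid\ell$. Choose $c\in W(k)$ such that $c-\sigma^\ell(c)$ is a unit. Then the map can be written as $(c-\sigma^\ell(c))\theta=c\theta-\theta c$ with $\theta$ again $\sigma^\ell$-linear, so it is a commutator.

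For (iii): Here $VM=pM$. We take $H$ with $H/p^nH=M$, a $\sigma$-linear lift $\theta_1$ of $F$, and $\theta_j=0$ for $j>1$. The module $H\otimes_{\Z_p}W(k)$ is a sum of $a$ pieces which $\theta_1$ permutes cyclically. Hence $\det_{\Z_p}(1-t\theta_1)=\det_{W(k)}(1-t^a\theta_1^a)$.
\end{proof}

\begin{definition}\label{def-trace}
Suppose that $\Delta(C)$ is represented by $P(t^a)$ with $P\in1+T\Z_p[[T]]$. We define $\Tr_k(F^{ar}\mid C)$ to be the coefficient of $T^r$ in $-TP'(T)/P(T)$, taken modulo $p^{\min\{ar,n+v_p(r)\}}$.
\end{definition}

This does not depend on $P$. Indeed, two choices differ by a factor in $1+qT\Z_p[[qT]]$ and a factor in $1+p^nT\Z_p[[T]]$. The first changes the coefficient by a multiple of $q^r$. The logarithm of the second lies in $p^n\Z_p[[T]]$, so it changes the coefficient by a multiple of $rp^n$.

\section{Dieudonn\'e sheaves and their $L$-functions}

\subsection{}
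All schemes are separated and of finite type over $\F_p$, and all ideals are coherent. The degree of a closed point is taken over $\F_p$. We regard $F$ and $V$ as endomorphisms of $W_n\OO_Y$, and we write $[f]$ for the Teichm\"uller lift of $f$.

\begin{definition}\label{def-sheaf}
A \emph{Dieudonn\'e sheaf} on $Y$ is a $W_n\OO_Y$-module $M$ which is also a $V$-flat sheaf of $E$-modules, such that
$$
F(wm)=F(w)F(m),\qquad wV(m)=V(F(w)m),\qquad V(w)m=V(wF(m))
$$
for all local sections $w$ of $W_n\OO_Y$ and $m$ of $M$, and such that the $\OO_Y$-module $\bar M$ is coherent.
\end{definition}

The basic example is $W_n\OO_Y$. The graded pieces of the filtration $V^iM$ are Frobenius direct images of $\bar M$. So $M$ is a coherent module on the noetherian scheme $(Y,W_n\OO_Y)$, and its sections over an affine open form a $V$-flat module whose reduction is the module of sections of $\bar M$. If $Y$ is proper, Lemma \ref{lem-flat} applied to a \v{C}ech complex shows that $R\Gamma(Y,M)$ is a perfect complex of $E$-modules with finite cohomology. Thus $\Delta(R\Gamma(Y,M))$ is defined.

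Let $g:Y\to Z$ be a morphism with $R^ig_*\bar M=0$ for $i>0$. Then all $V^jM$ are $g_*$-acyclic, so $Rg_*M=g_*M$ is $V$-flat with reduction $g_*\bar M$. If $g$ is moreover proper, $g_*M$ is a Dieudonn\'e sheaf.

\subsection{}
For an ideal $I\subset\OO_Y$ we denote by $IM$ the subsheaf of groups generated by the sections $V^j([f]m)$ with $j\geq0$, $f\in I$ and $m\in M$. It is a coherent $W_n\OO_Y$-submodule, stable under $F$ and $V$, which contains $W_n(I)\cdot M$. Its image in $\bar M$ is $I\bar M$. For $M=W_n\OO_Y$ it equals $W_n(I)$.

The components of $[f]+[g]$ are homogeneous of degrees $1,p,p^2,\dots$ in $f,g$. Hence
\begin{equation}\label{eq-additive}
[f+g]m-[f]m-[g]m\in V(I^pM)\qquad\text{for $f,g\in I$.}
\end{equation}
We also have
\begin{equation}\label{eq-rules}
F(IM)\subset I^pM,\qquad I(JM)=(IJ)M,\qquad I(h_*M')=h_*((I\OO_{Y'})M'),
\end{equation}
where $h:Y'\to Y$ is finite and $M'$ is a Dieudonn\'e sheaf on $Y'$. The first formula is clear. In the other two the left side is contained in the right side, and by \eqref{eq-additive} the inclusion is surjective on reductions.

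\begin{lemma}\label{lem-ideal}
Let $M$ be a Dieudonn\'e sheaf and let $I\subset J$ be ideals.
\begin{itemize}
\item[(i)] If $\bar M$ is locally free, then $IM$ is a Dieudonn\'e sheaf with reduction $I\bar M$.
\item[(ii)] There is $N_0$ such that $J^sI^NM$ is a Dieudonn\'e sheaf with reduction $J^sI^N\bar M$ for all $N\geq N_0$ and all $s\geq0$.
\item[(iii)] If $M'\subset M$ is a Dieudonn\'e subsheaf, there is $c$ such that $M'\cap I^NM\subset I^{N-c}M'$ for all $N\geq c$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $Y=\Spec A$. Let $\mf a,\mf b$ be ideals with $\mf b^p\subset\mf a\subset\mf b$. By \eqref{eq-additive} and the formula $[f]Vm=V([f^p]m)$, the rule $f\otimes\bar m\mapsto[f]m$ defines an additive map
$$
\mf b\otimes_A\bar M\to M/V(\mf aM).
$$
It sends the image of $\mf a\otimes\bar M$ onto $\mf aM/V(\mf aM)$. Consequently $\mf aM\cap VM=V(\mf aM)$ whenever the kernel of $\mf a\otimes\bar M\to\bar M$ maps to zero in $\mf b\otimes\bar M$. Taking $\mf a=\mf b=I$ proves (i).

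For (ii): Write $\bar M=A^\rho/R$. The condition just found reads $R\cap\mf aA^\rho\subset\mf bR$. The module $\bigoplus_{s,N}R\cap J^sI^NA^\rho$ is finitely generated over the noetherian ring $\bigoplus_{s,N}J^sI^N$, say in bidegrees at most $(c,c)$. So for $N\geq c$ the condition holds with
$$
\mf a=J^sI^N,\qquad\mf b=J^{\max\{s-c,0\}}I^{N-c}.
$$
Since $I\subset J$, we have $\mf b^p\subset\mf b^2\subset\mf a$ for $N\geq3c$.

For (iii): The sheaf $K_N=M'\cap I^NM$ is the kernel of the surjection $I^NM\to I^N(M/M')$. By (ii) and Lemma \ref{lem-flat}(i), for large $N$ it is $V$-flat with reduction $\bar M'\cap I^N\bar M$. By the Artin--Rees lemma we can choose $c$ such that $\bar K_N=I^{N-c}\bar K_c$ for all $N\geq c$. Then the inclusion $I^{N-c}K_c\subset K_N$ is surjective on reductions, hence an equality.
\end{proof}

\subsection{}\label{sub-extension}
Let $I\subset\OO_Y$ be an invertible ideal, $j:X\to Y$ the inclusion of the complement of its zero set, and $M$ a Dieudonn\'e sheaf on $X$. As $j$ is affine, $j_*M$ is $V$-flat with reduction $j_*\bar M$. Let $\mc F\subset j_*\bar M$ be a coherent extension of $\bar M$. Its preimage in $j_*M$ is the union of its coherent $W_n\OO_Y$-submodules. Every sufficiently large one, say $Q$, maps onto $\mc F$ and restricts to $M$ on $X$. For $N\in\Z$ put
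$$
Q_N=[z]^NQ,\qquad M_N=\sum_{i\geq0}V^iQ_N\subset j_*M,
$$
where $z$ is a local generator of $I$.

\begin{lemma}\label{lem-extension}
For large $N$, the sheaf $M_N$ is a Dieudonn\'e sheaf on $Y$ which extends $M$. Its reduction is $I^N\mc F$, and $I^sM_N=M_{N+s}$ for all $s\geq0$.
\end{lemma}

\begin{proof}
Since $Q$ is coherent and $j_*M=\bigcup_NQ_N$, there is $c$ with $FQ\subset Q_{-c}$ and $Q\cap Vj_*M\subset VQ_{-c}$. It follows that
$$
FQ_N\subset Q_{pN-c},\qquad Q_N\cap Vj_*M\subset VQ_{pN-c}.
$$
If $(p-1)N\geq c$, then $M_N$ is stable under $F$ and $M_N\cap Vj_*M=VM_N$. So $M_N$ is $V$-flat, and its reduction is the image $I^N\mc F$ of $Q_N$. The last assertion follows from $[z^s]V^iQ_N=V^iQ_{N+p^is}$.
\end{proof}

\subsection{}
Let $M$ be a Dieudonn\'e sheaf on $Y$, and let $y$ be a closed point with ideal $\mf m$. For large $N$ the modules $M/\mf m^NM$ and $\mf m^NM/\mf m^{N+1}M$ are finite and $V$-flat, by Lemmas \ref{lem-ideal} and \ref{lem-flat}(i). The second is killed by $F$. So $\Delta(M/\mf m^NM)$ is eventually constant by Corollary \ref{cor-explicit}(i). If $\bar M$ is locally free, it is constant for $N\geq1$.

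\begin{definition}
We set $\Delta_y(M)=\Delta(M/\mf m^NM)$ for large $N$, and
$$
L(Y,M)=\prod_{y}\Delta_y(M)^{-1}\in G,
$$
where $y$ runs through the closed points of $Y$.
\end{definition}

The ring $\OO_Y/\mf m^N$ contains $k(y)$, so $M/\mf m^NM$ is an $E(k(y))$-module. By Corollary \ref{cor-explicit}(ii), $\Delta_y(M)$ is represented by a polynomial in $t^{\deg y}$. Hence the product converges.

\begin{proposition}\label{prop-local}
The local factors have the following properties.
\begin{itemize}
\item[(i)] $\Delta_y$ is multiplicative in short exact sequences of Dieudonn\'e sheaves.
\item[(ii)] If $I\subset\mf m$, then $\Delta_y(I^NM)=1$ for large $N$. If $\bar M$ is locally free, this holds for all $N\geq1$.
\item[(iii)] If $h:Y'\to Y$ is finite, then $\Delta_y(h_*M')=\prod_{h(y')=y}\Delta_{y'}(M')$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i): Let $M''=M/M'$ and $K_N=M'\cap\mf m^NM$. For large $N$ we have an exact sequence of finite $V$-flat modules
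$$
0\to M'/K_N\to M/\mf m^NM\to M''/\mf m^NM''\to0.
$$
By Lemma \ref{lem-ideal}(iii), $FK_N\subset\mf m^{p(N-c)}M'\subset\mf m^NM'$. So $F$ kills the finite $V$-flat module $K_N/\mf m^NM'$, and $\Delta(M'/K_N)=\Delta_y(M')$.

For (ii): By Lemma \ref{lem-ideal}, the sheaves $\mf m^sI^NM$ are $V$-flat for all $s\geq0$. Their successive quotients are finite, and they are killed by $F$ because $(\mf m^sI^N)^p\subset\mf m^{s+1}I^N$.

For (iii): Put $J=\mf m\OO_{Y'}$ and take $N$ large. The Dieudonn\'e sheaf $M'/J^NM'$ has finite support, so its local factors are the invariants $\Delta$ of its stalks. By \eqref{eq-rules} their product is $\Delta_y(h_*M')$. By (i) and (ii) they equal the $\Delta_{y'}(M')$.
\end{proof}

\section{The trace formula}

\subsection{}
We begin with affine space. Let $d\geq1$, let $M$ be a Dieudonn\'e sheaf on $\A^d$, and let $e_1,\dots,e_\rho$ be global sections whose reductions form a basis of $\bar M$. We apply \ref{sub-extension} to $Y=\PP^d$, the ideal of the hyperplane at infinity, $\mc F=\bigoplus_i\OO_{\PP^d}\bar e_i$, and a sheaf $Q$ containing the $e_i$. Then $\bar M_N=\OO(-N)^\rho$.

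\begin{proposition}\label{prop-affine}
For large $N$ we have $\Delta(R\Gamma(\PP^d,M_N))=L(\A^d,M)^{-1}$.
\end{proposition}

\begin{proof}
Let $R=\Z_p[x_1^{\pm1},\dots,x_d^{\pm1}]$, with the endomorphism $\phi(x_i)=x_i^p$. The homomorphism $R\to W_n(R/p)$, $x_i\mapsto[x_i]$, intertwines $\phi$ and $F$. Define $\iota:R^\rho\to\Gamma(\mathbb G_m^d,M)$ by $\iota(f)=\sum f_ie_i$. Expanding the sections $Fe_i$ over $\A^d$, we find matrices $c_1,\dots,c_n$ over $\Z_p[x_1,\dots,x_d]$ such that \eqref{eq-structure} holds with
$$
\theta_j(f)=c_j\,\phi^j(f).
$$
Take $N\geq 1$ so large that all entries of the $c_j$ have degree less than $(p-1)N$.

By Lemma \ref{lem-flat}, $M_N$ has cohomology only in degree $d$, and $H^d(\PP^d,M_N)$ is $V$-flat with reduction $H^d(\PP^d,\OO(-N))^\rho$. We compute it with the standard covering, as a quotient of $\Gamma(\mathbb G_m^d,M)$. Write $|u|=u_1+\dots+u_d$. Let $R'\subset R$ be spanned by the monomials $x^u$ for which some $u_i\geq0$ or $|u|\leq-N$. For such $u$, the section $[x^u]e_i$ of $M_N$ extends to an intersection of $d$ of the $d+1$ charts, so it is a coboundary. Moreover the $\theta_j$ preserve $(R')^\rho$. Thus $\iota$ and the $\theta_j$ descend to $H=(R/R')^\rho$, and $H/pH=H^d(\PP^d,\OO(-N))^\rho$. By Proposition \ref{prop-explicit}, $\Delta(R\Gamma(\PP^d,M_N))$ is represented by $P_H(t)^{(-1)^d}$.

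For a closed point $y\in\A^d$ put $H_y=W(k(y))^\rho$. Evaluating the $c_j$ at the Teichm\"uller lift of $y$ gives a structure equation for $M/\mf m_yM$ on $H_y$. So $\Delta_y(M)$ is represented by $P_{H_y}(t)$.

Let $w$ be a word and $\ell=\ell(w)$. Then $\theta_w=c_w\phi^\ell$, where the polynomial matrix $c_w=c_{j_1}\phi^{j_1}(c_{j_2})\cdots$ has degree less than $(p^\ell-1)N$. Write $b=\sum_vb_vx^v$ for the trace of $c_w$. The module $R/R'$ has the basis $x^{-u}$ with all $u_i\geq1$ and $|u|<N$. In view of the degree bound,
$$
\Tr(\theta_w\mid H)=\sum_{u_1,\dots,u_d\geq1}b_{(p^\ell-1)u}
=(-1)^d\sum_{\xi\in\F_{p^\ell}^d}\frac{b([\xi])}{(1-p^\ell)^{\nu(\xi)}},
$$
where $\nu(\xi)$ is the number of nonzero coordinates of $\xi$. It suffices to check the second equality for a monomial $x^v$ in one variable. There both sides are $1$ if $v$ is a positive multiple of $p^\ell-1$, and $0$ otherwise.

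On the other hand, $\Tr(\theta_w\mid H_y)$ is the sum of the $b([\xi])$ over the points $\xi\in\F_{p^\ell}^d$ lying over $y$. (If $\deg y\nmid\ell$, it vanishes by the proof of Corollary \ref{cor-explicit}(ii).) We now insert $(1-p^\ell)^{-\nu}=\sum_{\beta\in\Z_{\geq0}^\nu}p^{|\beta|\ell}$ and apply \eqref{eq-log}. This gives the identity
$$
P_H(t)^{(-1)^d}=\prod_{y}\ \prod_{\beta\in\Z_{\geq0}^{\nu(y)}}P_{H_y}(p^{|\beta|}t),
$$
in which the product converges coefficientwise in $1+t\Z_p[[t]]$. The factors with $\beta\neq0$ reduce to elements of $U$, and the factors with $\beta=0$ give $L(\A^d,M)^{-1}$.
\end{proof}

\subsection{}
We can now treat the general case.

\begin{thm}\label{thm-main}
Let $Y$ be a proper $\F_p$-scheme and $M$ a Dieudonn\'e sheaf on $Y$. Then $L(Y,M)=\Delta(R\Gamma(Y,M))^{-1}$ in $G$.
\end{thm}

\begin{proof}
Put $\delta(Y,M)=L(Y,M)\,\Delta(R\Gamma(Y,M))$. By Proposition \ref{prop-local}, $\delta$ is multiplicative in short exact sequences and unchanged by finite direct images. It equals $1$ if $\dim Y=0$. Let $\dim Y=d\geq1$ and assume the theorem in smaller dimensions. In this proof a \emph{completion} of a $d$-dimensional scheme $X$ means a proper scheme containing $X$ as an open subscheme whose complement has dimension less than $d$.

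\emph{Step 1. If $Y$ is a completion of $X$, then $\delta(Y,M)$ depends only on $Y$ and $M|_X$.}

Let $I$ be an ideal with zero set $Y\setminus X$. For large $N$, $M/I^NM$ is a Dieudonn\'e sheaf on the subscheme defined by $I^N$. By induction $\delta(Y,M)=\delta(Y,I^NM)$. In particular $\delta(Y,M)=1$ if $M|_X=0$. There are only finitely many points of each degree, so Proposition \ref{prop-local}(ii) shows that $L(Y,I^NM)$ tends to $L(X,M)$. Hence
\begin{equation}\label{eq-limit}
\delta(Y,M)=L(X,M)\cdot\lim_{N\to\infty}\Delta(R\Gamma(Y,I^NM)).
\end{equation}

Let $M'$ be a second Dieudonn\'e sheaf with $M'|_X=M|_X$. We replace $M,M'$ by $I^NM,I^NM'$ with $N$ large. By the Artin--Rees lemma their reductions then have no sections supported on $Y\setminus X$. So $M$ and $M'$ both embed into the direct image of $M|_X$. The coherent $W_n\OO_Y$-module $(M+M')/M'$ is supported on $Y\setminus X$. It is killed by a power of $[f]$ for each local generator $f$ of $I$. Since $V^i[bf^{sp^i}]=[f]^sV^i[b]$, it is killed by $W_n(I^N)$ for large $N$. Thus $I^NM\subset M'$. The quotient is a Dieudonn\'e sheaf vanishing on $X$, and therefore $\delta(Y,M')=\delta(Y,I^NM)=\delta(Y,M)$.

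\emph{Step 2. A Dieudonn\'e sheaf $M$ on $X$ extends to every completion, and the resulting value of $\delta$ is independent of the completion.}

Let $Y$ and $I$ be as above, and let $g:Y'\to Y$ be the blow-up of $I$. It is again a completion of $X$. Lemma \ref{lem-extension}, applied to $I\OO_{Y'}=\OO_{Y'}(1)$, gives extensions $M_N$ to $Y'$ with reductions $\mc F(N)$. By Serre's theorems there is $N_0$ such that
$$
R^ig_*\mc F(N)=0\quad(i>0),\qquad I\cdot g_*\mc F(N)=g_*\mc F(N+1)
$$
for all $N\geq N_0$. Then $Rg_*M_N=g_*M_N$ is a Dieudonn\'e sheaf on $Y$ extending $M$. The inclusion $I^sg_*M_{N_0}\subset g_*M_{N_0+s}$ is surjective on reductions, so it is an equality. Now \eqref{eq-limit}, on $Y$ and on $Y'$, gives $\delta(Y,g_*M_{N_0})=\delta(Y',M_{N_0})$.

It remains to connect two completions $Y_1,Y_2$ by blow-ups of this kind. We may assume that both boundaries are supports of effective Cartier divisors. Then every blow-up with centre in the boundary is of this kind, because we can multiply its ideal by the ideal of the divisor. Recall from \cite[I, 5.7.12]{RG} that a proper morphism which is an isomorphism over an open subscheme is dominated by a blow-up with centre outside that open subscheme. Applying this to the closure of $X$ in $Y_1\times Y_2$, we get a blow-up $Y_1'$ of $Y_1$ which maps to $Y_2$. Applying it to $Y_1'\to Y_2$, we get a blow-up $Y_2'$ of an ideal $J\subset\OO_{Y_2}$ which maps to $Y_1'$. By the universal property of blowing up, $Y_2'$ is also the blow-up of $J\OO_{Y_1'}$. This completes Step 2.

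\emph{Step 3. Reduction to affine space.}

Let $Y$ and $M$ be as in the theorem, and let $\mc N$ be the nilradical of $\OO_Y$. Choose an affine open $X$ with $\dim(Y\setminus X)<d$ such that $X_{\rm red}$ is smooth of pure dimension $d$ and all $\mc N^i\bar M/\mc N^{i+1}\bar M$ are locally free on $X_{\rm red}$. Let $h:X\to\A^d$ be a Noether normalization. Its restriction to $X_{\rm red}$ is finite and flat. So $h_*(\bar M|_X)$ is locally free, and hence free by the Quillen--Suslin theorem.

By Zariski's main theorem, $h$ extends to a finite morphism $Y_2\to\PP^d$ with $X$ dense and open in $Y_2$. As $h$ is finite, $X$ is the full preimage of $\A^d$. By Step 2 we may compute $\delta(Y,M)$ on $Y_2$, and then, by finite direct image, on $\PP^d$. By Step 1 we may use there the extensions of $h_*(M|_X)$ which occur in Proposition \ref{prop-affine}. That proposition and \eqref{eq-limit} give $\delta(Y,M)=1$.
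\end{proof}

\subsection{}
Let $\mc L$ be a locally constant \'etale sheaf of finite free $\Lambda$-modules on $X$. By \'etale descent, $\mc L\otimes_\Lambda W_n\OO_X$ defines a Dieudonn\'e sheaf on $X$ whose reduction is the vector bundle $\mc L\otimes_\Lambda\OO_X$.

\begin{corollary}\label{cor-lisse}
The sheaf $\mc L\otimes W_n\OO_X$ extends to a Dieudonn\'e sheaf $M$ with locally free reduction on some compactification $Y$ of $X$. For every such pair $(Y,M)$ and every ideal $I$ with zero set $Y\setminus X$, we have
$$
\prod_{x\in X\ \rm closed}\det(1-t^{\deg x}{\rm Frob}_x\mid\mc L_{\bar x})=\Delta(R\Gamma(Y,IM))\quad\text{in $G$,}
$$
where ${\rm Frob}_x$ is the geometric Frobenius.
\end{corollary}

\begin{proof}
By the flattening theorem \cite[I, 5.2.2]{RG}, a vector bundle on $X$ extends to a vector bundle on some compactification whose boundary is a Cartier divisor. Lemma \ref{lem-extension} now provides $M$.

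We apply Theorem \ref{thm-main} to $IM$. The points of $Y\setminus X$ contribute $1$ by Proposition \ref{prop-local}(ii). For $x\in X$, the natural map from $M/\mf m_xM$ to the Galois invariants of $\mc L_{\bar x}\otimes W_n(\overline{k(x)})$ is a map of $V$-flat modules which is bijective on reductions, hence bijective. The target is free over $W_n(k(x))$, and $F^{\deg x}$ acts on it as ${\rm Frob}_x\otimes1$. We conclude by Corollary \ref{cor-explicit}(iii).
\end{proof}

\begin{corollary}\label{cor-congruence}
Let $Y$ be a proper $k$-scheme, $I$ an ideal, and $X$ the complement of its zero set. Let $Z(X/k,T)$ be the zeta function of $X$ over $k$. Then $\Delta(R\Gamma(Y,W_n(I)))$ is represented by $Z(X/k,t^a)^{-1}$. In particular the traces of Definition \ref{def-trace} are defined, and for all $r\geq1$,
$$
\Tr_k(F^{ar}\mid R\Gamma(Y,W_n(I)))\equiv\#X(k_r)\mod p^{\min\{ar,\;n+v_p(r)\}}.
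$$
\end{corollary}

\begin{proof}
Argue as in Corollary \ref{cor-lisse} with $\mc L=\Lambda$ and $M=W_n\OO_Y$, and note that $Z(X/k,t^a)=\prod_x(1-t^{\deg x})^{-1}$.
\end{proof}

\begin{corollary}\label{cor-groups}
Let $X$ be proper over $k$, and suppose that $H^i(X,W_n\OO_X)\to H^i(X,\OO_X)$ is surjective for all $i$. Then
$$
\sum_i(-1)^i\Tr_k(F^{ar}\mid H^i(X,W_n\OO_X))\equiv\#X(k_r)\mod p^{\min\{ar,\;n+v_p(r)\}}.
$$
\end{corollary}

\begin{proof}
The cohomology groups are $V$-flat by Lemma \ref{lem-flat}(iii), hence perfect over $E$. So $\Delta(R\Gamma(X,W_n\OO_X))$ is the alternating product of their invariants $\Delta$.
\end{proof}

The hypothesis always holds for $i=0$ and $i=\dim X$, so the corollary applies to all curves and all complete intersections. It also contains \eqref{eq-source}. Indeed, for $n\geq2$ freeness is equivalent to this hypothesis together with bijectivity of $F$ \cite[Proposition~1.4.8]{Ch}. In that case, and for $n=1$, our traces are the usual ones by Corollary \ref{cor-explicit}(iii).

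\begin{example}
Let $X$ be a supersingular elliptic curve over $k=\F_{p^2}$, and let $n=2$. The module $H^1(X,W_2\OO_X)$ has a generator $e$ over $E(k)$ with $Fe=V([c]e)$ for some $c\in k$. Although $F^2$ acts on it by zero, Proposition \ref{prop-explicit} gives $\Tr_k(F^2\mid H^1)=p(c+c^p)$. Thus $\#X(k)\equiv1-p(c+c^p)\bmod p^2$.
\end{example}

\section{Optimality}

\subsection{}
We will use that every integer $\tau$ prime to $p$ with $|\tau|\leq2\sqrt q$ is the trace of Frobenius of an elliptic curve over $k$ \cite[Theorem~4.1]{Wa}. For $a\geq2$ this includes $\pm1$ and $\pm(p+1)$.

\begin{proposition}\label{prop-modulus}
For all $k,n,r$ there are projective $k$-schemes $X,X'$ such that $R\Gamma(X,W_n\OO_X)\cong R\Gamma(X',W_n\OO_{X'})$ in the derived category of $E(k)$-modules, and
$$
v_p(\#X(k_r)-\#X'(k_r))=\min\{ar,n+v_p(r)\}.
$$
\end{proposition}

\begin{proof}
If the minimum is $ar$, take $\PP^1_k$ and $\Spec k$. Otherwise $n<ar$. Regarding a $k_r$-scheme as a $k$-scheme multiplies its number of $k_r$-points by $r$. So we may replace $k$ by $k_r$ and assume $r=1$ and $n<a$.

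For a form $f$ in $m$ variables, let $u(f)$ be the number of vectors in $k^m$ at which $f$ does not vanish. The projective hypersurface $f=0$ has $1+u(f)$ rational points modulo $q$, and $u$ is multiplicative for products of forms in disjoint variables.

There are $b=\pm(p+1)$ and $e\geq1$ with $v_p(b^e-1)=n$. For odd $p$ take $(b,e)=(p+1,p^{n-1})$. For $p=2$ take $(3,1)$ if $n=1$, and $(-3,2^{n-2})$ if $n\geq2$. Choose plane elliptic curves whose equations satisfy $u\equiv b$ and $u\equiv1$ modulo $q$. Let $X,X'\subset\PP^{3e-1}$ be defined by the products of $e$ copies of these equations in disjoint variables. Then $\#X(k)\equiv1+b^e$ and $\#X'(k)\equiv2$ modulo $q$, so the difference has valuation $n$.

Both hypersurfaces have degree $3e$, dimension $d=3e-2$, and a rational point. So each complex has the form $W_n(k)\oplus M[-d]$, where $M$ is $V$-flat and $\dim_k\bar M=1$. The number of points is not $1$ modulo $p$, so $F\neq0$ on $\bar M$ by the case $n=1$ of Corollary \ref{cor-groups}. Hence $F$ is bijective on $M$ and $VM=pM$, and $M$ is free of rank one over $W_n(k)$. By Hilbert's Theorem 90, such a module is determined by the scalar $F^a\in\Lambda^\times$. By Corollary \ref{cor-groups} this scalar is $(-1)^d$ for both $X$ and $X'$.
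\end{proof}

\subsection{}
Our examples concerning the cohomology groups come from topology. The first part of the following proof is Hochster's computation of the cohomology of Stanley--Reisner rings.

\begin{lemma}\label{lem-realize}
Let $K$ be the barycentric subdivision of a finite regular cell complex, and let $\gamma$ be induced by an automorphism of that complex. There is a reduced projective $k$-scheme $X_\gamma$ of dimension $\dim K$ with the following properties.
\begin{itemize}
\item[(i)] The Dieudonn\'e module $H^i(X_\gamma,W_m\OO)$ depends only on the group $H^i(K,\Z/p^m)$ with its automorphism $\gamma$.
\item[(ii)] $\#X_\gamma(k)\equiv\chi(K^\gamma)\bmod q$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the projective space over $\F_p$ with one coordinate $x_v$ for each vertex of $K$. Let $X_K$ be the reduced union of the coordinate subspaces given by the simplices. The \v{C}ech complex of $\OO_{X_K}$ for the standard covering is graded by the monomials $x^u$ of total degree zero. The part with $u=0$ is $C^*(K,\F_p)$. For $u\neq0$, the corresponding part has a basis indexed by the sets $S\supset\{v:u_v<0\}$ for which $S\cup\{v:u_v\neq0\}$ is a simplex. Adding or removing a fixed vertex $v$ with $u_v>0$ preserves these conditions, so this part is acyclic. By Lemma \ref{lem-flat}(ii), the inclusion of the constants induces $H^i(K,\Z/p^m)\cong H^i(X_K,W_m\OO)$, with $F=1$ and $V=p$.

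Let $X_\gamma$ be the twist of $X_K\otimes k$ by $\gamma$. Galois descent gives (i). The scheme $X_K$ is a disjoint union of tori of dimension $\dim S$, one for each simplex $S$. Only simplices with $\gamma S=S$ contribute to $X_\gamma(k)$. In a barycentric subdivision such a simplex is fixed pointwise, so its torus stays split. Thus $\#X_\gamma(k)=\sum_{S\subset K^\gamma}(q-1)^{\dim S}$, which proves (ii).
\end{proof}

\begin{proposition}\label{prop-groups}
For all $k$ and $n$ there are reduced projective surfaces $X,X'$ over $k$ such that $H^i(X,W_m\OO_X)\cong H^i(X',W_m\OO_{X'})$ as Dieudonn\'e modules for all $i$ and all $m\leq n$, and $\#X'(k)-\#X(k)\equiv p\bmod q$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity, $R=\Z[\zeta]$, $\lambda=\zeta-1$ and $c=n(p-1)$. Thus $\lambda^cR=p^nR$.

Let $B$ be the graph with two vertices $v,w$ and edges $e_i$ ($i\in\Z/p$) from $v$ to $w$. Let $z$ be the automorphism $e_i\mapsto e_{i+1}$. Then $H_1(B,\Z)\cong R$, with $z$ acting as $\zeta$. Let $f:B\to B$ send both vertices to $v$, and $e_i$ to the loop $e_{i+1}e_i^{-1}$. This map commutes with $z$ and induces multiplication by $\lambda$.

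Consider the rooted tree with vertex set $\coprod_{i=0}^c\Z/p^i$, in which the parent of a residue class modulo $p^i$ is its class modulo $p^{i-1}$. Take a copy of $B$ for each vertex, and join the copy of each parent to the copy of each of its children by the mapping cylinder of $f$, with the parent as source. After subdividing the edges of $B$ at their midpoints, we obtain a regular cell complex $K$ of dimension two. It has commuting automorphisms $z$ and $g$, where $g$ adds $1$ to the vertices of the tree. The fixed set of $g$ is the copy of $B$ at the root, and the fixed set of $zg$ consists of two points. Put $X=X_g$ and $X'=X_{zg}$. Lemma \ref{lem-realize} gives
$$
\#X(k)\equiv2-p,\qquad\#X'(k)\equiv2\mod q.
$$
By the same lemma and duality, it remains to show that $g$ and $zg$ are conjugate automorphisms of $H_i(K,\Z/p^m)$ for $i=1,2$ and $m\leq n$.

By Mayer--Vietoris, $H_2(K,\Z)$ and $H=H_1(K,\Z)$ are the kernel and the cokernel of the map $\bigoplus_{\rm edges}R\to\bigoplus_{\rm vertices}R$ which sends an edge to $\lambda\cdot\text{child}-\text{parent}$. This map is injective. Its cokernel is generated over the polynomial ring $R[g]$ by the class of a leaf, and
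$$
H=R[g]/\bigl(\lambda^{c-i}(g^{p^i}-1):0\leq i\leq c\bigr)=R[g]/(g-1)J_c,
$$
where $J_c=(\lambda^{c-i}\nu_i:0\leq i\leq c)$ and $\nu_i=(g^{p^i}-1)/(g-1)$. The ideal $J_c$ has finite index and $H/(g-1)H=R$. So the torsion subgroup of $H$ is isomorphic to $R[g]/J_c$. We have
$$
H_1(K,\Z/p^m)=H/p^mH,\qquad H_2(K,\Z/p^m)=H[p^m].
$$
It therefore suffices to show that the $R$-algebra automorphism $\psi:g\mapsto\zeta g$ of $R[g]$ preserves the ideals $(g-1)J_c+(p^m)$ and $J_c$.

For the first ideal, $\psi$ fixes $g^{p^i}-1$ for $i\geq1$, and $\lambda^c(g-1)\in(p^m)$. For the second, put $\Phi_i=\nu_i/\nu_{i-1}$. We claim that $J_c=(\lambda,\Phi_c)J_{c-1}$ for every $c\geq1$. The right side contains the generators of $J_c$. Conversely, $\Phi_i\equiv(g-1)^{p^i-p^{i-1}}\bmod\lambda$, so $\Phi_c\in(\lambda,\Phi_{i+1})$ for $i<c$. Hence
$$
\Phi_c\,\lambda^{c-1-i}\nu_i\in(\lambda^{c-i}\nu_i,\ \lambda^{c-1-i}\nu_{i+1})\subset J_c,
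$$
which proves the claim. Thus $J_c=\prod_{i=1}^c(\lambda,\Phi_i)$. Since $\psi$ is the identity modulo $\lambda$, it preserves each factor.
\end{proof}

These surfaces are singular. For $n=2$, a variant of Igusa's quotient construction gives smooth examples.

\begin{example}\label{ex-smooth}
Let $a\geq2$. Choose an irreducible polynomial $h\in k[x]$ of degree $p$, with roots $b_i$ ($i\in\Z/p$) numbered so that $b_{i+1}=b_i^q$. Let $C$ be the smooth projective curve $y^p-y=1/h(x)$, with its action of $\Gamma=\Z/p$. By the Riemann--Hurwitz and Deuring--Shafarevich formulas, $C$ is ordinary of genus $(p-1)^2$. Let $A$ be an elliptic curve with trace $\tau\in\{1,1+p\}$. It has a rational point of order $p$, through which $\Gamma$ acts by translations. The quotient
$$
X=(A\times C)/\Gamma
$$
is a smooth projective surface with $\chi(\OO_X)=0$. All twists of $A$ by $\Gamma$ have $\#A(k)$ points, and those of $C$ have $q+1$ points on average. Hence $\#X(k)=(q+1)(q+1-\tau)$, and the counts for the two values of $\tau$ differ by $p$ modulo $q$.

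We claim that $H^i(X,W_m\OO_X)$ is independent of $\tau$ for $m\leq2$. By the Hochschild--Serre spectral sequence, $F$ is bijective on $H^*(X,\OO_X)$. So $H^i(X,W_m\OO_X)$ is determined by the Galois module $H^i_{\text{\'et}}(X_{\bar k},\Z/p^m)$ \cite[Propositions~1.4.6 and 2.1.1]{Ch}. From now on all cohomology is \'etale cohomology over $\bar k$.

Put $A'=A/\Gamma$, $S=H^1(X,\Z/p^2)$ and $S_0=H^1(A',\Z/p^2)\cong\Z/p^2$. The fixed points of $\Gamma$ on $C$ give sections $s_i$ of $X\to A'$ and a map
$$
s^*=(s_i^*):S\to S_0^{\,p}.
$$
On the target, Frobenius acts as $\tau$ times a cyclic shift. The components of $s^*$ agree after pull-back to $A$, and the kernel of that pull-back is $pS_0$. So the image lies in the group $S_1$ of tuples which are constant modulo $p$. It contains the constant tuples.

Write $1/h=\sum_ir_i/(x-b_i)$. Let $\alpha_i$ be the Artin--Schreier class of the $i$-th summand, pulled back along $X\to C/\Gamma=\PP^1$. It is unramified outside the fibre over $b_i$, and $\sum\alpha_i$ is the class of the \'etale covering $A\times C\to X$. So each $\alpha_i$ lies in $H^1(X,\Z/p)=S[p]$. We have $s_j^*\alpha_i=0$ for $j\neq i$, and therefore $s_i^*\alpha_i$ is the class of $A\to A'$. Thus $S[p]$ maps onto $(pS_0)^p$.

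The module $H^1(C,\Z_p)$ has no $\Gamma$-invariants, so it is free of rank $p-1$ over $\Z_p[\zeta]$. The Leray spectral sequence for $X\to A'$ gives
$$
\dim S[p]\leq1+\dim H^1(C,\Z/p)^\Gamma=p.
$$
Hence $s^*$ is injective and $S\cong S_1$. Multiplication by the tuple $((1+p)^i)_i$, or by its inverse, is an automorphism of $S_1$ which conjugates the shift into $1+p$ times the shift. So the Galois modules $S$ and $S[p]$ are independent of $\tau$.

Finally, $S[p]$ has length $p$, $S$ has length $p+1$, and $\chi(\OO_X)=0$. So $H^2(X,\Z/p)$ and $H^2(X,\Z/p^2)$ both have length $p-1$. The Bockstein sequence then identifies both with $S[p]/pS$, which proves the claim.
\end{example}

\begin{thebibliography}{BBE07}

\bibitem[BBE07]{BBE} P.~Berthelot, S.~Bloch and H.~Esnault, \emph{On Witt vector cohomology for singular varieties}, Compos. Math. \textbf{143} (2007), 363--392.

\bibitem[Cha10]{Ch} A.~Chatzistamatiou, \emph{On the Frobenius stable part of Witt vector cohomology}, arXiv:1007.5000 (2010).

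\bibitem[Del77]{De} P.~Deligne, \emph{Fonctions $L$ mod $\ell^n$ et modulo $p$}, in: Cohomologie \'etale (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Dwo60]{Dw} B.~Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960), 631--648.

\bibitem[EK01]{EK} M.~Emerton and M.~Kisin, \emph{Unit $L$-functions and a conjecture of Katz}, Ann. of Math. \textbf{153} (2001), 329--354.

\bibitem[Ful78]{Fu} W.~Fulton, \emph{A fixed point formula for varieties over finite fields}, Math. Scand. \textbf{42} (1978), 189--196.

\bibitem[Haz78]{Ha} M.~Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

\bibitem[Kat73]{Katz} N.~Katz, \emph{Une formule de congruence pour la fonction $\zeta$}, SGA 7 II, Expos\'e XXII, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[KM76]{KM} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves I: preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.

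\bibitem[RG71]{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Tak14]{Ta} M.~Takata, \emph{A Lefschetz trace formula for $p^n$-torsion \'etale cohomology}, Tokyo J. Math. \textbf{37} (2014), no.~2; arXiv:1205.1753.

\bibitem[Wat69]{Wa} W.~C.~Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

\end{thebibliography}

\end{document}
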